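# Square moves on plabic graphs mix in quasi-polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The clusters of Gr(k,n) that consist of Plücker coordinates are the face labels of reduced plabic graphs, and any two are joined by square moves. We show that this graph of clusters has no narrow bottlenecks: random square moves approach the uniform distribution in time exp((k log n)^{O(1)}). For fixed k this is quasi-polynomial in n, whereas the number of clusters is exponential. The same holds on positroid varieties of polylogarithmic codimension, in each of the cluster structures given by relabeled plabic graphs. The key step is that plabic graphs of fixed rank have logarithmic treewidth. As an application, we show that the number of Plücker clusters of Gr(k,n) is γ_k^n up to a quasi-polynomial factor, and that every Plücker coordinate lies in an inverse quasi-polynomial fraction of them.

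## 1. Introduction

The subject of this paper is the set of all clusters that come from plabic graphs, and how well square moves connect it.

Postnikov [Po] attached to each positroid a family of *reduced plabic graphs*. Their faces are labeled by k-subsets of [n], and the corresponding Plücker coordinates form a cluster. This is due to Scott [Sc] for the Grassmannian and to Galashin and Lam [GL] for an open positroid variety Π°_π. Oh, Postnikov and Speyer [OPS] identified the collections of face labels with the maximal *weakly separated* collections. For Gr(k,n), these are all the clusters of Plücker coordinates.

Fraser and Sherman-Bennett [FSB] found further Plücker clusters on Π°_π by permuting the boundary labels of plabic graphs. They conjectured that the resulting cluster structures are quasi-equivalent. Pressland [Pr] proved this for the source and target structures, and Wu [Wu] has proved it in general.

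Within each structure the plabic clusters are connected by *square moves* [Po, OPS]. They remain connected when prescribed labels are held fixed [OS]. These theorems leave open whether a small fraction of the clusters could separate the others into two large parts. Our main theorem rules this out when the rank and the codimension are small.

The *square-move walk* chooses a face label uniformly at random. If a square move is possible there, it performs the move with probability 1/2. Throughout, the constants in O(·) are absolute.

**Theorem A** (Theorem 5.3, Corollary 5.4). *Let 2 ≤ k ≤ n−2. From any starting cluster, the square-move walk on the Plücker clusters of Gr(k,n) is within total variation distance 1/4 of uniform after*

$$\exp\big(O(k^9\log^6 n)\big)$$

*steps. For a loopless positroid variety of codimension r in Gr(k,n), the same holds for the clusters from plabic graphs, with an extra factor exp(O(k⁷r log³n)). It also holds for the clusters from relabeled plabic graphs in each of the cluster structures of [FSB].*

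For k = 2 this is the flip walk on triangulations of a polygon. That walk mixes in polynomial time by work of Molloy, Reed and Steiger [MRS] and McShine and Tetali [MT], with later improvements in [EF, AFST]. Eppstein and Frishberg [EF] gave a quasi-polynomial bound for dissections into larger polygons. Chang, Defant and Frishberg [CDF] studied mixing on generalized associahedra. For fixed k ≥ 3, we know of no earlier subexponential bound for the square-move walk.

The arguments for polygons use Catalan-type counting formulas and the fact that one diagonal cuts a polygon in two. Neither tool is available here. No formula is known for the number N_k(n) of Plücker clusters of Gr(k,n) [FWZ, Remark 7.13.5], and separators of bounded size need not exist, already for k = 3 (Example 3.3). The next two theorems replace these tools.

**Theorem B** (Theorem 3.2). *For a Plücker cluster of Gr(k,n), join two elements of [n] when they occur in a common Plücker coordinate. The resulting graph has treewidth O(k³ log n).*

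**Theorem C** (Theorem 4.4, Corollary 4.6). *For each k ≥ 2 there is a constant γ_k such that, for n ≥ 2,*

$$\gamma_k^{\,n}\exp\big(-O(k^6\log^3 n)\big)\le N_k(n)\le\gamma_k^{\,n}.$$

*Any r pairwise weakly separated Plücker coordinates lie together in at least a fraction exp(−O(k⁷r log³n)) of the Plücker clusters.*

We do not obtain polynomial mixing, and for k = 2 our bound is weaker than the known ones. Theorem A also gives nothing useful when the codimension, or both k and n−k, are proportional to n. We have not optimized the exponents.

**Motivation.** Plabic clusters are the part of a positroid cluster structure that can be written down directly, and square moves are the mutations given by three-term Plücker relations. Theorem A is a quantitative form of the theorems saying that these relations reach every such cluster. For fixed k, the proof shows that every set S of at most half the Plücker clusters of Gr(k,n) has at least |S| exp(−O(log⁶n)) square moves leaving it.

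**Outline.** Section 2 recalls weak separation and Poincaré constants. Section 3 introduces index graphs and sweeps, and Section 4 uses them to count clusters. Section 5 states the key recursion and deduces Theorem A. The two longer proofs are in Section 6.

## 2. Background on weak separation and Poincaré constants

We fix k ≥ 2 and write N(m) for N_k(m). Unless stated otherwise, n ≥ k+2.

### 2.1. Weak separation and square moves

**Definition 2.1** (Weak separation). Two k-subsets I, J of [n] are *weakly separated* if there are no cyclically ordered a, b, c, d with a, c ∈ I∖J and b, d ∈ J∖I. A collection is weakly separated if each pair of its members is.

We will use the following sufficient condition repeatedly.

(∗) If an interval of [n] contains J∖I and is disjoint from I∖J, then I and J are weakly separated.

For P ⊆ [n], let Ω_P be the set of maximal weakly separated collections of k-subsets of P, and put Ω = Ω_{[n]}. Then |Ω_P| = N(|P|), where N(m) = 1 for m ≤ k+1. For a weakly separated collection Σ, put Ω(Σ) = {C ∈ Ω : Σ ⊆ C}. Every C ∈ Ω contains all cyclic intervals of length k.

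A *square move* replaces Sac by Sbd, where a, b, c, d are cyclically ordered and Sab, Sbc, Scd, Sad all belong to the collection.

**Theorem 2.2** ([OPS], [OS]).

1. *Every C ∈ Ω is the set of face labels of a reduced plabic graph with trip permutation i ↦ i+k. It has k(n−k)+1 members.*
2. *Any two members of Ω(Σ) are connected by square moves inside Ω(Σ).*
3. *If one set is removed from C ∈ Ω, the remainder lies in at most two members of Ω.*

*Statements (2) and (3) also hold for the collections of face labels of the reduced plabic graphs of any fixed positroid.*

By (2) and (3), two clusters are related by a square move exactly when they differ in one set. We regard Ω_P and Ω(Σ) as graphs with these edges. By (1), and by inspection when |P| ≤ k+1,

$$k|P|-k^2\le |C|\le k|P|\qquad\text{for all }P\text{ and all }C\in\Omega_P. \tag{1}$$

### 2.2. Poincaré constants

For a real function f on a finite connected graph Γ, write 𝓔_Γ(f) for the sum of (f(x)−f(y))² over the edges xy. The *Poincaré constant* τ(Γ) is the least τ ≥ 0 such that

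$$\min_{c\in\mathbb R}\sum_{x\in\Gamma}(f(x)-c)^2\le\tau\,\mathcal E_\Gamma(f)\qquad\text{for all }f.$$

It is the reciprocal of the smallest nonzero eigenvalue of the Laplacian, and it is 0 for a single vertex. Laplacian eigenvalues add under Cartesian products. Hence the Poincaré constant of a product is the maximum of those of its factors.

Taking f to be an indicator function shows that a set S of at most half the vertices has at least |S|/(2τ) edges leaving it.

Now let Γ be a graph of clusters, each with s ≤ kn members. The square-move walk is lazy and symmetric, with spectral gap 1/(2sτ(Γ)). The standard spectral estimate [LP, Chapter 12] gives

$$t_{\rm mix}\le\big\lceil 2kn\,\tau(\Gamma)\log(4|\Gamma|)\big\rceil. \tag{2}$$

Since log|Γ| ≤ k²n log n, it suffices to bound τ.

## 3. Index graphs and sweeps

We will take a cluster apart by discarding the indices in [n] one at a time. In this section we choose an order in which the discarded indices always interact with few of the remaining ones.

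**Definition 3.1** (Index graph). The *index graph* G(C) of C ∈ Ω has vertex set [n]. Two indices are adjacent if some member of C contains both. For D ⊆ [n], let ∂_C D be the set of vertices outside D with a neighbor in D, and put

$$C^D=\{I\in C: I\cap D=\emptyset\}.$$

A *run* of D is a maximal interval of consecutive integers contained in D. Consecutive integers are adjacent in G(C), so the successor of every run not ending at n lies in ∂_C D. Therefore

$$D\text{ has at most }|\partial_C D|+1\text{ runs.} \tag{3}$$

Recall that a *tree decomposition* of a graph assigns a set of vertices, called a *bag*, to each node of a tree. Every edge must lie in a bag, and the bags containing a given vertex must form a nonempty subtree. The *treewidth* is one less than the smallest possible maximum bag size.

**Theorem 3.2** (Logarithmic treewidth). *For every C ∈ Ω, the graph G(C) has a tree decomposition whose bags have at most 8k³ log n elements.*

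The proof is in Section 6.1. The logarithm cannot be removed.

**Example 3.3** (A grid in Gr(3,n)). Let t ≥ 2 and n = t2^t. Consider all subsets of [n] of the form {(a−1)2^j, a2^j, (a+1)2^j}. Suppose J has step 2^i and I has step 2^j ≥ 2^i. The only multiples of 2^i between min J and max J are the elements of J, so (∗) applies. Thus these sets lie in a common C ∈ Ω.

For each 0 ≤ j < t, the odd multiples of 2^j form a path in G(C). For each 1 ≤ a ≤ t, so do the numbers a2^t − 2^j with 0 ≤ j < t. These paths form a subdivision of the t × t grid, so G(C) has treewidth at least t.

**Lemma 3.4** (Sweeps). *Let C ∈ Ω and Z ⊆ [n]. Then [n]∖Z can be ordered so that every initial segment D satisfies*

$$|\partial_C D|\le 12k^3\log^2 n+|Z|.$$

*Proof.* This is the usual passage from treewidth to pathwidth. Put w = 8k³ log n. We claim that an induced subgraph H of G(C) with m ≥ 1 vertices has an order in which every initial segment has at most w log₂m outside neighbors in H. This is clear for m = 1.

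For m > 1, restrict the decomposition of Theorem 3.2 to H. It has a bag B such that every component of H−B has at most m/2 vertices. List these components one after another, each in its inductive order, and list B last. An outside neighbor of an initial segment lies in B or in the one component that is partly listed. So there are at most w + w log₂(m/2) of them, which proves the claim.

Apply the claim to G(C)−Z. ∎

## 4. Counting Plücker clusters

We first show that nearly maximal collections are not much more numerous than maximal ones. Combined with sweeps, this shows that N is nearly multiplicative.

**Definition 4.1** (Nearly maximal collections). For P ⊆ [n] and an integer d ≥ 0, let W(P,d) be the set of weakly separated collections of k-subsets of P with at least k|P|−d members.

By (1), a weakly separated collection on P that contains a given member of W(P,d) has at most d further sets. There are at most n^{kd} ways to choose at most d subsets of [n] of size k. Consequently

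$$|W(P,d)|\le n^{kd}N(|P|). \tag{4}$$

**Lemma 4.2** (Removing an index). *For 1 ≤ m ≤ n we have N(m) ≤ n^{4k³}N(m−1).*

*Proof.* Let C ∈ Ω_{[m]}. It has at most km members, so some index i lies in at most k² of them. The remaining members form an element of W([m]∖{i}, 2k²). There are at most n choices for i, at most n^{2k³}N(m−1) choices for that element, and at most n^{k³} choices for the sets containing i. ∎

**Lemma 4.3** (Cutting a cluster). *Let b ≥ 1 be an integer and D ⊆ [n].*

1. *If C ∈ Ω and |∂_C D| ≤ b, then |C^D| ≥ k(n−|D|) − kb − k².*
2. *For any collection A, at most n^{O(k³b)}N(|D|) clusters C ∈ Ω satisfy both |∂_C D| ≤ b and C^D = A.*

*Proof.* Put E = ∂_C D. Every member of C∖C^D is contained in D ∪ E. By (1) there are at most k(|D|+b) such members, while |C| ≥ kn−k². This proves the first statement.

The members of C^D lie in [n]∖D, so |C^D| ≤ k(n−|D|). Hence |C∖C^D| ≥ k|D|−k², and

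$$C\setminus C^D\in W(D\cup E,\;kb+k^2).$$

There are at most (n+1)^b choices for E. Given E, (4) and Lemma 4.2 leave at most n^{k(kb+k²)}n^{4k³b}N(|D|) choices for C∖C^D. ∎

**Theorem 4.4** (Growth of N). *The limit γ = lim N(m)^{1/m} exists and is finite. For every m ≥ 1,*

$$\gamma^m\exp\big(-O(k^6\log^3(2m))\big)\le N(m)\le\gamma^m.$$

*Proof.* Take maximal collections on two complementary intervals. Their union is weakly separated by (∗), so it extends to a maximal collection. By maximality, each of the two is recovered as the part of the extension contained in its interval. Thus N(p)N(q) ≤ N(p+q). In particular N is nondecreasing. By Fekete's lemma, N(m)^{1/m} converges to its supremum γ ∈ [1,∞].

We claim that

$$N(2m)\le\exp\big(O(k^6\log^3(2m))\big)\,N(m)^2. \tag{5}$$

We may assume n = 2m ≥ k+2. Put b = ⌈12k³log²n⌉. By Lemma 3.4, every C ∈ Ω admits an m-element set D with |∂_C D| ≤ b. We count as follows.

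- By (3), there are at most n^{2b+2} possibilities for D.
- By Lemma 4.3(1) and (4), there are then at most n^{k(kb+k²)}N(m) possibilities for C^D.
- By Lemma 4.3(2), there are then at most n^{O(k³b)}N(m) possibilities for C.

This proves (5). Iterating it gives

$$2^{-j}\log N(2^jm)\le\log N(m)+O(k^6)\sum_{i\ge1}2^{-i}\log^3(2^im).$$

The sum is O(log³(2m)), and the left side tends to m log γ. ∎

**Definition 4.5** (Fillings). A *filling* of D ⊆ [n] is a union of collections, one from Ω_P for each run P of D. The fillings form a graph Fill(D), the Cartesian product of the graphs Ω_P.

By (∗), a filling of D is weakly separated. It stays so after adding any weakly separated collection whose members avoid D. If D has at most p runs, then (1) and Theorem 4.4 give

$$|X|\ge k|D|-k^2p\quad\text{for all }X\in\operatorname{Fill}(D), \tag{6}$$

$$|\operatorname{Fill}(D)|\ge N(|D|)\exp\big(-O(k^6p\log^3n)\big). \tag{7}$$

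**Corollary 4.6** (Prescribed Plücker coordinates). *If Σ is weakly separated with r members, then |Ω(Σ)| ≥ N(n) exp(−O(k⁷r log³n)).*

*Proof.* Assume r ≥ 1. Let D be the set of indices that occur in no member of Σ. It has at least n−kr elements and at most kr+1 runs. For X ∈ Fill(D), extend Σ ∪ X to a member of Ω(Σ). The extension determines X, by maximality on each run. Now apply (7) and Lemma 4.2. ∎

## 5. Mixing on positroid varieties

We now reduce the Poincaré constant of Ω(Σ) to those of Grassmannians of half the size. Put

$$T(x)=\max_{m\le x}\tau(\Omega_{[m]}).$$

**Proposition 5.1** (Halving). *If Σ is weakly separated with r ≥ 0 members, then*

$$\tau(\Omega(\Sigma))\le\exp\big(O(k^9\log^5n+k^7r\log^3n)\big)\,\big(1+T(n/2)\big).$$

The proof is in Section 6.2. The idea is to sweep a cluster away and, at every stage, to cover the discarded indices with a uniformly random filling. Lemma 4.3 bounds the information lost in the sweep, and (7) says that the filling restores nearly as much. Hence no square move is used too often.

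**Remark 5.2** (Related methods). Bounding congestion by encoding the discarded information is the canonical path method of Jerrum and Sinclair [JS]. Berger, Kenyon, Mossel and Peres [BKMP] used orders with small boundary for spin systems on trees and hyperbolic graphs. In our setting the graph, and so the order, depends on the state. Recursion to smaller polygons is used for flip walks in [EF].

**Theorem 5.3.** *If Σ is weakly separated with r members, then*

$$\tau(\Omega(\Sigma))\le\exp\big(O(k^9\log^6n+k^7r\log^3n)\big).$$

*Proof.* We have T(x) = 0 for x < k+2. Proposition 5.1 with Σ = ∅, applied to all sizes up to x, gives

$$1+T(x)\le\exp\big(O(k^9\log^5n)\big)\big(1+T(x/2)\big)\qquad(x\le n).$$

After at most log₂n iterations we get 1+T(n) ≤ exp(O(k⁹log⁶n)). Apply Proposition 5.1 once more, with the given Σ. ∎

Together with (2), this proves Theorem A for the Grassmannian.

We turn to positroids. For a permutation ρ, the relabeled graph G^ρ is obtained from G by renaming each boundary vertex i as ρ(i). Call ρ *admissible* for π if πρ ≤ π in the circular weak order and dim Π°_μ = dim Π°_π, where μ = ρ⁻¹πρ. In that case μ has the same type (k,n) as π. By the main theorem of [FSB], the graphs G^ρ, where G has trip permutation μ, give seeds of a cluster structure on the cone over Π°_π.

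**Corollary 5.4** (Positroids and relabeled graphs). *Let Π°_π ⊆ Gr(k,n) be loopless of codimension r. The square-move walk on the face-label collections of its reduced plabic graphs has mixing time at most*

$$\exp\big(O(k^9\log^6n+k^7r\log^3n)\big).$$

*The same bound holds for the graphs G^ρ, for each admissible ρ.*

*Proof.* Let 𝓘 be the Grassmann necklace of the positroid 𝓜. Divide the k-sets that are weakly separated from 𝓘 into Int, those in 𝓜, and Out, those not in 𝓜. The target face-label collections are the maximal weakly separated subcollections of Int [OPS]. They have k(n−k)+1−r members.

Danilov, Karzanov and Koshevoy proved that every member of Int is weakly separated from every member of Out [DKK, Theorem 3]. Fix a maximal weakly separated collection O ⊆ Out. Then C ↦ C ∪ O is a bijection from the face-label collections to Ω(𝓘 ∪ O), and |O| = r. It is a graph isomorphism, because on both sides the edges join collections that differ in one set.

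The a-th member of 𝓘 is the least member of 𝓜 in the cyclic order starting at a. If it is not the cyclic interval starting at a, then that interval lies in Out, and hence in O. So at most r members of 𝓘 are not cyclic intervals. Since cyclic intervals lie in every cluster, Ω(𝓘 ∪ O) = Ω(Σ) for some Σ with |Σ| ≤ 2r. Apply Theorem 5.3 and (2).

Relabeling applies ρ to every face label and does not change the graph of square moves. The last assertion is therefore the first one for μ, which also has codimension r. ∎

## 6. Proofs

We prove the treewidth bound, and then the halving inequality.

### 6.1. Proof of Theorem 3.2

Choose a reduced plabic graph with face labels C. By moves that do not change the labels, we may take its interior vertices to be trivalent. No trip then uses an edge twice [FWZ], so each trip is a simple path between two boundary vertices.

Let R be the dual graph. Its vertices are the members of C, and two are adjacent if their faces share an edge. The faces whose labels contain i are those on the left of the trip ending at i. Hence:

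(†) For each i, the set {I ∈ C : i ∈ I} is connected in R and contains a boundary face.

The *depth* of a face is its distance in R from the set of boundary faces. Let L_j be the set of faces of depth j, and V_j the set of faces of depth at least j.

Suppose an index i occurs in a member of V_j. By (†), a path of faces containing i leads from that member to depth 0. This path passes through L_j. So all members of V_j lie in the union of the members of L_j, which has at most k|L_j| elements. Since V_j is weakly separated, (1) gives |V_j| ≤ k²|L_j|. Therefore

$$|V_{j+1}|\le(1-k^{-2})\,|V_j|.$$

As |V_0| ≤ kn ≤ n², every face has depth at most 2k² log n.

Add to R a vertex adjacent to all boundary faces. The result is planar and has radius at most 2k² log n + 1. Robertson and Seymour proved that a planar graph of radius at most h has treewidth at most 3h+1 [RS]. So R has a tree decomposition whose bags contain at most 6k² log n + 5 faces.

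Replace each bag by the union of its face labels. Every edge of G(C) then lies in a bag. By (†), the bags containing a given index form a nonempty subtree. This is a tree decomposition of G(C) with bags of size at most k(6k² log n + 5) ≤ 8k³ log n. ∎

### 6.2. Proof of Proposition 5.1

Let Z consist of ⌈n/2⌉ and all indices that occur in Σ. Put

$$m=n-|Z|,\qquad b=\lceil12k^3\log^2n\rceil+kr+1,\qquad d=4k^2b.$$

Fix f : Ω(Σ) → ℝ and write 𝓔(f) = 𝓔_{Ω(Σ)}(f). For any weakly separated U ⊇ Σ, define f(U) to be the average of f over Ω(U). This agrees with the given f when U is maximal.

Call an ordered pair (U,U′) of weakly separated collections *close* if both contain Σ and |U ∩ U′| ≥ kn−d. Put

$$\mathcal D(f)=\sum_{(U,U')\text{ close}}\big(f(U)-f(U')\big)^2.$$

**Lemma 6.1** (Close pairs and square moves). *We have 𝓓(f) ≤ n^{4kd}𝓔(f).*

*Proof.* Fix the intersection S = U ∩ U′. At most n^{2kd} close pairs have this intersection. Both f(U) and f(U′) lie between the minimum and the maximum of f on Ω(S).

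The graph Ω(S) has at most n^{kd} vertices, and it is connected by Theorem 2.2(2). Applying Cauchy–Schwarz along a simple path from a minimizer to a maximizer gives

$$\big(f(U)-f(U')\big)^2\le n^{kd}\,\mathcal E_{\Omega(S)}(f).$$

An edge of Ω(Σ) lies in Ω(S) for at most n^{kd} of the collections S, since S arises from one of its endpoints by deleting at most d sets. Sum over S. ∎

**The interpolation.** For each C ∈ Ω(Σ), fix an order of [n]∖Z as in Lemma 3.4. For 0 ≤ t ≤ m, let D_t be its initial segment of length t, and put A_t = C^{D_t}. These depend on C. They have the following properties.

- We have |∂_C D_t| ≤ b and Σ ⊆ A_t.
- The set D_t has at most b+1 runs, by (3).
- Each run has length at most n/2, since ⌈n/2⌉ ∉ D_t. Hence τ(Fill(D_t)) ≤ T(n/2).

Define

$$g_t(C)=\frac1{|\operatorname{Fill}(D_t)|}\sum_{X\in\operatorname{Fill}(D_t)}f(A_t\cup X)\qquad(0\le t\le m).$$

Let g_{m+1} be the average of f(Σ ∪ X) over X ∈ Fill([n]∖Z). Then g_0(C) = f(C), while g_{m+1} does not depend on C.

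**Three counting bounds.** There is a number K = exp(O(k⁶b log³n)) such that the following hold for 0 ≤ t ≤ m.

(a) At most K subsets of [n] have at most b+1 runs.

(b) For every C we have |Fill(D_t)| ≥ N(t+1)/K.

(c) For any D and A, at most K·N(t) clusters C have (D_t, A_t) = (D, A).

Indeed, the number in (a) is at most n^{2b+2}. Statement (b) follows from (7) and Lemma 4.2, and (c) is Lemma 4.3(2).

Together, (a) and (c) give the bound that we use:

(d) For fixed t and a fixed collection U, at most K²N(t) pairs (C,X) with X ∈ Fill(D_t) satisfy A_t ∪ X = U.

To see this, first choose D_t. Then X consists of the members of U that meet D_t, and A_t consists of the others. Now apply (c).

**One step.** Let t < m. Each run of D_t lies in a run of D_{t+1}. So each X ∈ Fill(D_t) extends to some X⁺ ∈ Fill(D_{t+1}), and we fix such an extension. The map X ↦ X⁺ is injective, by maximality on the runs of D_t.

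The difference g_t(C) − g_{t+1}(C) is the average over X of

$$\big[f(A_t\cup X)-f(A_{t+1}\cup X^+)\big]+\big[f(A_{t+1}\cup X^+)-g_{t+1}(C)\big].$$

By Cauchy–Schwarz, (b), and injectivity,

$$\big(g_t(C)-g_{t+1}(C)\big)^2\le\frac{2K}{N(t+1)}\big(S_1(C)+S_2(C)\big), \tag{8}$$

where

$$S_1(C)=\sum_{X\in\operatorname{Fill}(D_t)}\big(f(A_t\cup X)-f(A_{t+1}\cup X^+)\big)^2,$$

$$S_2(C)=\sum_{Y\in\operatorname{Fill}(D_{t+1})}\big(f(A_{t+1}\cup Y)-g_{t+1}(C)\big)^2.$$

Each pair of collections in S₁ is close. Its intersection contains A_{t+1} ∪ X, and Lemma 4.3(1) and (6) give

$$|A_{t+1}\cup X|\ge\big(k(n-t-1)-kb-k^2\big)+\big(kt-k^2(b+1)\big)\ge kn-d.$$

By (d), each close pair occurs at most K²N(t) times as C and X vary. So

$$\sum_C S_1(C)\le K^2N(t)\,\mathcal D(f). \tag{9}$$

For S₂, note that g_{t+1}(C) is the mean of the function Y ↦ f(A_{t+1} ∪ Y). The Poincaré inequality on Fill(D_{t+1}) gives

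$$S_2(C)\le T(n/2)\sum_{\text{edges }YY'}\big(f(A_{t+1}\cup Y)-f(A_{t+1}\cup Y')\big)^2.$$

These pairs are also close, since their intersections have at least kn − kb − k²(b+2) − 1 ≥ kn − d members. By (d) at time t+1,

$$\sum_C S_2(C)\le T(n/2)\,K^2N(t+1)\,\mathcal D(f). \tag{10}$$

Since N(t) ≤ N(t+1), inequalities (8)–(10) yield

$$\sum_C\big(g_t(C)-g_{t+1}(C)\big)^2\le2K^3\big(1+T(n/2)\big)\,\mathcal D(f). \tag{11}$$

**The last step.** Inequality (11) also holds for t = m. Here g_m(C) − g_{m+1} is the average of f(A_m ∪ X) − f(Σ ∪ X) over X ∈ Fill(D_m). These pairs are close, because |Z| ≤ b and (6) give |X| ≥ kn − kb − k²(b+1). So (b) and (d) apply exactly as they did for S₁, and there is no second term.

**Conclusion.** There are m+1 ≤ n steps. By Cauchy–Schwarz, (11), and Lemma 6.1,

$$\sum_{C\in\Omega(\Sigma)}\big(f(C)-g_{m+1}\big)^2\le2n^2K^3n^{4kd}\big(1+T(n/2)\big)\,\mathcal E(f).$$

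Finally,

$$2n^2K^3n^{4kd}=\exp\big(O(k^6b\log^3n)\big)=\exp\big(O(k^9\log^5n+k^7r\log^3n)\big).$$

Since g_{m+1} is a constant, this is the required bound on τ(Ω(Σ)). ∎
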